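\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ugr}{\overline{\gr}}
\newcommand{\lgr}{\underline{\gr}}
\newcommand{\sfl}{\mathsf{l}}
\newcommand{\sfr}{\mathsf{r}}
\newcommand{\sfu}{\mathsf{u}}
\newcommand{\sfd}{\mathsf{d}}

\title{Small pin classes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pin class consists of the finite subpermutations of an infinite pin permutation.
Brignall and Jarvis proved that uncountably many pin classes have growth rate
$\mu\approx3.28277$, while every pin class of smaller growth rate is defined by an
eventually periodic word and has its growth rate in an explicit list. We give a
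short proof of both statements that assumes no earlier result about pin
permutations. It rests on recording a gridded permutation as four lists, in which a
pin permutation takes a particularly simple form.
\end{abstract}

\section{Introduction}

This note gives a simpler proof of the classification of small pin classes due
to \citet{bj}. Pin permutations were introduced by \citet{bhv} in order to study
simple permutations. They generalise the oscillations, which are responsible for
the appearance of uncountably many permutation classes at growth rate
$\kappa\approx2.20557$; see \citet{vatter}. More recently, \citet{bv} used them to
build well-quasi-ordered classes with uncountably many different enumerations, and
\citet{jarvis} began the systematic study of pin classes.

Let $\mu\approx3.28277$ be the largest real zero of
\[
P(x)=x^5-4x^4+3x^3-2x^2-x+2,
\]
and let $\nu_\ell$ be the largest real zero of
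\[
x^3-2x^2-1\quad(\ell=0),\qquad x^4-3x^3-2\quad(\ell=1),\qquad
x^{2\ell-5}P(x)+1\quad(\ell\ge2),
\]
so that $\nu_0=\kappa$.\footnote{The introduction of \citet{bj} uses the third
expression for $\ell=1$ as well. The intended value $\nu_1\approx3.06918$ is the
one defined here, as in their Proposition~4.5.}
The two results, which are Theorems~5.2 and~6.3 of \citet{bj}, are proved here in
the following form.

\paragraph{Theorem~\ref{thm-at-mu}}
\emph{Uncountably many pin classes have growth rate $\mu$, whether they are
regarded as gridded or as ungridded classes.}

\paragraph{Theorem~\ref{thm-below-mu}}
\emph{If the pin class $\CC_w$ has lower growth rate less than $\mu$, then $w$ is
eventually periodic and $\gr(\CC_w)=\nu_\ell$ for some $\ell\ge0$. There are
countably many such classes, and every $\nu_\ell$ occurs.}

\bigskip
The original proof draws on three outside sources: the theorems of \citet{jarvis}
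that every pin class has a growth rate, equal to that of its `box interior'; two
lemmas of \citet{bv} on pin permutations in two quadrants; and the enumeration of
trace monoids by \citet{cf}. We assume none of these. The geometry of pins is
reduced to one rule for writing down four lists (Lemma~\ref{lem-lists}), and the two
lemmas of Brignall and Vatter can be read off from it. Jarvis's theorems are replaced
by a single geometric series estimate. A further case distinction disappears in
three quadrants, where one choice of eight permutations gives the generating
function $1/(1-3z-z^2)$. Finally, one formula gives all the growth rates from
$\kappa$ to $\mu$, and one inequality excludes every other value. The only results
quoted without proof are Fekete's lemma and the existence of Sturmian words.

The overall plan remains that of Brignall and Jarvis: exclude three and four
quadrants, count indecomposable permutations by the recurrent factors of a binary
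word, and compare with Sturmian words. The decomposition into box sums comes from
\citet{bv} and \citet{jarvis}. The digraph that we use to recognise indecomposable
permutations is the orientation digraph of \citet{bbr}, carried over from monotone
grid classes.

Section~\ref{sec-prelim} sets up the four lists, and Section~\ref{sec-structure}
reduces the problem to two quadrants. Section~\ref{sec-two} computes the growth rate
in that case, and the two theorems follow in Sections~\ref{sec-at}
and~\ref{sec-below}.

\section{Preliminaries}\label{sec-prelim}

A \emph{gridded permutation} is the plot of a permutation together with a
horizontal and a vertical axis that miss its points. Its \emph{size} is the number
of points, and its \emph{subpermutations} are obtained by deleting points and keeping
the axes. If a set $\CC$ has $a_n$ members of size $n$, then its upper and lower
growth rates are $\ugr(\CC)=\limsup a_n^{1/n}$ and $\lgr(\CC)=\liminf a_n^{1/n}$, and
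we write $\gr(\CC)$ when they agree. A permutation of size $n$ has $(n+1)^2$
griddings, so forgetting the axes changes neither quantity.

We record a gridded permutation as four \emph{lists}, named $\sfr,\sfu,\sfl,\sfd$
after the directions right, up, left and down. List $\sfr$ contains the points to the
right of the vertical axis, in order of increasing distance from that axis, and the
other three are defined likewise. Each point belongs to two lists, and we identify
quadrants $1,2,3,4$ with the pairs
\[
\{\sfr,\sfu\},\quad\{\sfu,\sfl\},\quad\{\sfl,\sfd\},\quad\{\sfd,\sfr\}.
\]
Thus the directions are the vertices of a $4$-cycle, and the quadrants are its edges.
The lists determine the gridded permutation, and the symmetries of the square simply
rename them. When list $\sfd$ is empty we also use one-line notation, with a bar for
the vertical axis.

\paragraph{Pin permutations}
A \emph{pin word} is a finite or infinite walk $w=w_0w_1w_2\cdots$ on this
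$4$-cycle, with at least one step. Its \emph{size} is its number of steps, so there
are $4\cdot2^n$ pin words of size $n$. The \emph{pin permutation} $\pi_w$ has one
point, or \emph{pin}, for each step. Let $p_0$ be the origin, which is not a point of
$\pi_w$, and place $p_1$ in quadrant $\{w_0,w_1\}$. For $t\ge1$, place $p_{t+1}$
beyond all of $p_0,\dots,p_t$ in direction $w_{t+1}$, so that its other coordinate
separates $p_t$ from $p_0,\dots,p_{t-1}$. For infinite $w$, the \emph{pin class}
$\CC_w$ is the set of finite subpermutations of $\pi_w$. The steps $w_{t-1}w_t$ are
the letters of the `memory encoding' used by \citet{bj}, so eventual periodicity
means the same in their notation as in ours.

Write $p\to q$ if $p$ comes anywhere before $q$ in some list. This makes every
gridded permutation into a digraph.

\begin{lemma}\label{lem-lists}
The lists of $\pi_w$ are obtained by appending the pair $p_{t+1},p_t$ to list $w_t$
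for $t=0,1,2,\dots$ in turn, omitting $p_0$, and omitting $p_{n+1}$ if $w$ has finite
size $n$. In particular, $p_t$ lies in quadrant $\{w_{t-1},w_t\}$, and
\begin{equation}\label{eq-back}
\text{for $s<t$, we have $p_t\to p_s$ if and only if $t=s+1$.}
\end{equation}
\end{lemma}

\begin{proof}
When $p_t$ is placed, it is last in list $w_t$. The next pin goes to the end of list
$w_{t+1}$, and in order to separate $p_t$ from $p_0,\dots,p_{t-1}$ it must enter list
$w_t$ immediately before $p_t$. The rule follows by induction. Since consecutive
letters of $w$ differ, the pairs appended to any one list are disjoint, and they
arrive in increasing order. This gives~\eqref{eq-back}.
\end{proof}

For example, if $w=\mathsf{ururulur}$ then the subscripts in lists $\sfu$, $\sfr$ and
$\sfl$ are $1325476$, $21437$ and $65$, and $\pi_w=47|31526$.

\paragraph{Box sums}
The \emph{box sum} $\sigma\boxplus\tau$ is formed by following each list of $\sigma$
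with the corresponding list of $\tau$; in the plane, $\sigma$ is inserted at the
origin of $\tau$. Call a non-empty gridded permutation \emph{indecomposable} if its
digraph is strongly connected. In a box sum, arcs between different summands run
from the earlier to the later. Hence, if the summands are indecomposable, they are
precisely the strong components.

The next bound is a special case of the formula of \citet{cf}. We prove it directly,
using a normal form of the kind studied by \citet{ak}.

\begin{lemma}\label{lem-count}
Let $S$ be a set of indecomposable gridded permutations with generating function
$g(z)$, and let $g_i(z)$ count those that lie wholly in quadrant $i$. The generating
function of the set of box sums of members of $S$, including the empty sum, is
coefficientwise at least
\[
\frac1{1-g+g_1g_3+g_2g_4}.
\]
\end{lemma}

\begin{proof}
Call an ordered pair from $S$ \emph{bad} if its first term lies wholly in quadrant
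$3$ or $4$ and its second lies wholly in the opposite quadrant. Let $F$ count, by
total size, the sequences from $S$ in which no two consecutive terms form a bad pair.
Putting any member of $S$ in front of such a sequence gives either a non-empty
sequence of the same kind, or a bad pair followed by a sequence of the same kind. The
latter sequence is arbitrary, because bad pairs cannot overlap. Thus
$gF=F-1+(g_1g_3+g_2g_4)F$, and $F$ is the displayed series.

It remains to recover such a sequence from its sum
$\sigma_1\boxplus\dots\boxplus\sigma_k$. The strong component $\sigma_1$ is a source,
meaning that no arc enters it. If $\sigma_j$ is another source, then it shares no
list with $\sigma_1,\dots,\sigma_{j-1}$. Every point uses two of the four lists, so
$\sigma_j$ lies in one quadrant and $\sigma_1,\dots,\sigma_{j-1}$ lie in the opposite
one. As $(\sigma_{j-1},\sigma_j)$ is not bad, $\sigma_1$ is above the horizontal axis
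and $\sigma_j$ is below it. So $\sigma_1$ is either the only source or the only
source above the axis. Delete it and repeat.
\end{proof}

\paragraph{Combinatorics of words}
A \emph{factor} of an infinite word $b$ is a finite block of consecutive letters, and
it is \emph{recurrent} if it occurs infinitely often. The \emph{recurrent complexity}
$q(k)$ of $b$ is the number of recurrent factors with $k$ letters, so $q(0)=1$. The
following variant of the theorem of \citet{mh} was observed by \citet{bj}.

\begin{lemma}\label{lem-mh}
The recurrent complexity $q$ of an infinite binary word $b$ is non-decreasing. If
$q(\ell+1)=q(\ell)$, then $q(k)=q(\ell)$ for all $k\ge\ell$, and $b$ is eventually
periodic.
\end{lemma}

\begin{proof}
Every recurrent factor extends by one letter on the right to a recurrent factor, so
$q$ is non-decreasing. If $q(\ell+1)=q(\ell)$, then this extension is unique for
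factors with $\ell$ letters, so every longer recurrent factor is determined by its
first $\ell$ letters. Far enough along $b$, all factors with $\ell+1$ letters are
recurrent. From there on each letter is determined by the preceding $\ell$, so $b$ is
eventually periodic.
\end{proof}

\section{Pin class structure}\label{sec-structure}

From now on $w$ is an infinite pin word, and its factors are taken to have at least
one step.

\begin{prop}\label{prop-runs}
Every member of $\CC_w$ has the form $\pi_{f_1}\boxplus\dots\boxplus\pi_{f_k}$, where
$f_1,\dots,f_k$ are factors of $w$ with strictly increasing starting positions.
Conversely, this box sum lies in $\CC_w$ for any recurrent factors $f_1,\dots,f_k$.
\end{prop}

\begin{proof}
Split a finite set of pins into maximal runs $p_i,p_{i+1},\dots,p_j$. By
Lemma~\ref{lem-lists}, such a run forms $\pi_f$ with $f=w_{i-1}\cdots w_j$, and in
each list the earlier runs come before the later ones. For the converse, choose
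disjoint occurrences of $f_1,\dots,f_k$ in that order.
\end{proof}

We next examine pin words that avoid the letter $\sfd$, so that every other letter is
$\sfu$. Up to the reflection that exchanges $\sfl$ and $\sfr$, those of size at most
$3$ are as follows.
\begin{equation}\label{eq-table}
\begin{array}{c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
f&\mathsf{ur},\ \mathsf{ru}&\mathsf{uru},\ \mathsf{rur}&\mathsf{lur}&
\mathsf{ruru}&\mathsf{urur}&\mathsf{luru},\ \mathsf{urul}\\\hline
\pi_f&|1&|21&2|1&|231&|312&2|31
\end{array}
\end{equation}
The following facts are due to \citet{bv}.

\begin{lemma}\label{lem-half}
Let $f$ be a pin word of size $n$ that avoids $\sfd$.
\begin{enumerate}
\item[(i)] $\pi_f$ is indecomposable unless $f$ is $\mathsf{lur}$ or $\mathsf{rul}$,
in which case it is a box sum of two single points.
\item[(ii)] If $n\ge4$, then no other pin word avoiding $\sfd$ gives the same gridded
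permutation.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $n\le2$, see~\eqref{eq-table}. For $n\ge3$, both $p_1$ and $p_n$ are in list
$\sfu$, so~\eqref{eq-back} gives the cycle $p_n\to p_{n-1}\to\dots\to p_1\to p_n$.

(ii) If $f$ begins with $\sfu$, then list $\sfu$ begins $p_1,p_3,p_2$, followed by
$p_4$ or $p_5$. Otherwise it begins $p_2,p_1,p_4,p_3$. By~\eqref{eq-back}, there is
an arc from the fourth entry to the first in the second case only. So $\pi_f$ tells
us which case holds, and list $\sfu$ then tells us which point is $p_t$ for every
$t$. The quadrants of these points give the remaining letters of $f$.
\end{proof}

\subsection{Visits to three or four quadrants}

\begin{prop}\label{prop-three}
If at least three quadrants each contain infinitely many pins of $\pi_w$, then
$\lgr(\CC_w)\ge(3+\sqrt{13})/2>3.3$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop-runs}, we obtain a lower bound for $\CC_w$ by applying
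Lemma~\ref{lem-count} to any set of indecomposable permutations $\pi_f$ with $f$
recurrent. If all four quadrants contain infinitely many pins, take the four single
points. This gives $1/(1-4z+2z^2)$, whose coefficients have growth rate
$2+\sqrt2>(3+\sqrt{13})/2$.

Otherwise, by symmetry, the walk $w$ eventually stays on the path
$\sfr,\sfu,\sfl,\sfd$ and visits each of its vertices infinitely often. On this path,
the first visit to $\sfr$ after a visit to $\sfl$ lies in a factor $\mathsf{luru}$.
So $\mathsf{luru}$ is recurrent, as is $\mathsf{luru}\,x$ for some letter $x$, and
similarly so is $\mathsf{uldl}$. Take the permutations given by the recurrent factors
\[
\mathsf{ur},\ \mathsf{ul},\ \mathsf{ld},\qquad
\mathsf{uru},\ \mathsf{ldl},\qquad
\mathsf{luru},\ \mathsf{uldl},\qquad
\mathsf{luru}\,x.
\]
They are indecomposable by Lemma~\ref{lem-half}(i) and symmetry. They are distinct,
since those of equal size occupy different sets of quadrants. The last three each
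meet two quadrants, so $g_1=g_3=z+z^2$ and $g_4=0$, and
\[
1-g+g_1g_3+g_2g_4=1-(3z+2z^2+2z^3+z^4)+(z+z^2)^2=1-3z-z^2.
\]
The coefficients of $1/(1-3z-z^2)$ have growth rate $(3+\sqrt{13})/2$.
\end{proof}

\section{Growth rates in two quadrants}\label{sec-two}

If Proposition~\ref{prop-three} does not apply, then $w$ eventually stays on one edge
or on two adjacent edges of the $4$-cycle. Up to symmetry, therefore,
\begin{equation}\label{eq-form}
w=v\,\sfu b_1\,\sfu b_2\,\sfu b_3\cdots,
\end{equation}
where $v$ is finite and $b=b_1b_2\cdots$ is a word over $\{\sfl,\sfr\}$. Let $q$ be
the recurrent complexity of $b$, and let $S$ be the set of indecomposable
permutations $\pi_f$ for which $f$ is a recurrent factor of $w$. Set
\[
c_1=z+z^2-2z^3,\qquad c_2=2z^3+z^4,\qquad c_k=z^{2k-2}(1+z)^2\quad(k\ge3),
\]
and note that these are all positive for $0<z<1$.

\begin{prop}\label{prop-G}
The generating function of $S$ is $G(z)=2z^3+\sum_{k\ge1}q(k)\,c_k(z)$.
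\end{prop}

\begin{proof}
The recurrent factors of $w$ are obtained from the recurrent factors $a_1\cdots a_k$
of $b$ by forming $a_1\sfu a_2\cdots\sfu a_k$ and optionally adding a $\sfu$ at
either end. The four resulting words have sizes $2k-2$, $2k-1$, $2k-1$ and $2k$. By
Lemma~\ref{lem-half}, the members of $S$ of size at least $4$ therefore contribute
$q(2)z^4+\sum_{k\ge3}q(k)c_k$.

By~\eqref{eq-table}, $S$ has $q(1)$ members of each of the sizes $1$ and $2$. Among
the $2q(2)$ recurrent factors of size $3$, the only possible coincidences are
$\pi_{\mathsf{luru}}=\pi_{\mathsf{urul}}$ and its reflection. Neither occurs if
$q(1)=1$. Both occur if $q(1)=2$, since $\mathsf{lr}$ and $\mathsf{rl}$ are then
recurrent in $b$. So $S$ has $2q(2)-2(q(1)-1)$ members of size $3$, and adding the
contributions gives the formula.
\end{proof}

Since $1\le q(k)\le2^k$, the series $G$ converges at $z=\frac12$, where its value is
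at least $2z^3+c_1+c_2=\frac{17}{16}$. Its coefficients are non-negative, so
$G(\rho)=1$ for a unique $\rho>0$, and $\rho<\frac12$. The next statement is the
two-quadrant case of the theorems of \citet{jarvis}. As in that work, the upper bound
comes from discarding a long prefix; the lower bound is the argument of
\citet{arratia}.

\begin{prop}\label{prop-gr}
For $w$ as in~\eqref{eq-form}, the growth rate $\gr(\CC_w)$ exists and equals
$1/\rho$.
\end{prop}

\begin{proof}
Let $a_n=[z^n]\,1/(1-G)$ be the number of sequences from $S$ of total size $n$. Then
$a_{m+n}\ge a_ma_n\ge1$, so by Fekete's lemma $a_n^{1/n}$ converges. Its limit is the
reciprocal of the radius of convergence of $\sum_kG^k$, namely $1/\rho$.
Proposition~\ref{prop-runs} and Lemma~\ref{lem-count}, with $g_3=g_4=0$, now give
$\lgr(\CC_w)\ge1/\rho$.

For the upper bound, fix $0<z<\rho$. The series $B=\sum_{n\ge1}4(2z)^n$, which counts
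all finite pin words, converges. As $G(z)<1$, we can choose $m$ so that
\[
h=G(z)+\sum_{n>m}4(2z)^n<1.
\]
Choose $N$ so that every factor of $w$ of size at most $m$ that starts at position
$N$ or later is recurrent. Write a member of $\CC_w$ as in
Proposition~\ref{prop-runs}. After the first $N$ summands, each $\pi_{f_i}$ either
has size greater than $m$ or, by Lemma~\ref{lem-half}(i), is a box sum of members of
$S$. Hence
\[
\sum_{\sigma\in\CC_w}z^{|\sigma|}\le\frac{(1+B)^N}{1-h}<\infty.
\]
Thus $\ugr(\CC_w)\le1/z$, and we let $z$ tend to $\rho$.
\end{proof}

For $\ell\in\{0,1,2,\dots,\infty\}$, put $q_\ell(k)=\min(k,\ell)+1$.

\begin{lemma}\label{lem-values}
If $q=q_\ell$, then $\gr(\CC_w)$ equals $\nu_\ell$ when $\ell$ is finite, and equals
$\mu$ when $\ell=\infty$. Moreover, $\nu_0<\nu_1<\dots<\mu$ and $3<\mu<3.3$.
\end{lemma}

\begin{proof}
Write $G_\ell$ for the series $G$ with $q=q_\ell$. The coefficients of $z,z^2,\dots$
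are $1,1,2,2,2,\dots$ in $G_0$, are $2,2,2,4,4,\dots$ in $G_1$, and are
$2,2,4,7,8,9,\dots$ in $G_\infty$. Therefore
\[
1-G_0=\frac{1-2z-z^3}{1-z},\qquad
1-G_1=\frac{1-3z-2z^4}{1-z},\qquad
1-G_\infty=\frac{z^5P(1/z)}{(1-z)^2}.
\]
For $2\le\ell<\infty$ we have
$G_\infty-G_\ell=\sum_{k>\ell}(k-\ell)c_k=z^{2\ell}/(1-z)^2$, so
\[
1-G_\ell=\frac{z^5P(1/z)+z^{2\ell}}{(1-z)^2}.
\]
Each $G_\ell$ takes the value $1$ exactly once on $(0,1)$. Putting $x=1/z$, we see
that each of the expressions defining $\nu_\ell$ and $\mu$ has exactly one zero
greater than $1$, namely the corresponding $1/\rho$. Now apply
Proposition~\ref{prop-gr}. The inequalities hold because $G_0<G_1<\dots<G_\infty$ on
$(0,1)$, and $P(3)<0<P(3.3)$.
\end{proof}

\section{Uncountably many classes at $\mu$}\label{sec-at}

We use the following classical fact about \emph{Sturmian words}; see
\citet[Chapter~2]{lothaire}. There are uncountably many infinite binary words, with
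pairwise different sets of factors, each of which has exactly $k+1$ factors with $k$
letters for every $k$, all of them recurrent.

\begin{thm}\label{thm-at-mu}
Uncountably many pin classes have growth rate $\mu$, whether they are regarded as
gridded or as ungridded classes.
\end{thm}

\begin{proof}
For each of these words $b$, written over $\{\sfl,\sfr\}$, let
$w=\sfu b_1\sfu b_2\cdots$. Then $\gr(\CC_w)=\mu$ by Lemma~\ref{lem-values}. Given
two such pin words, one of them, say $w$, has a factor $f$ that does not occur in the
other, $w'$. By extending $f$, we may assume that it has size at least $4$. Now
$\pi_f\in\CC_w$ is indecomposable, so if it belonged to $\CC_{w'}$ then
Proposition~\ref{prop-runs} would give $\pi_f=\pi_{f'}$ for a factor $f'$ of $w'$.
This contradicts Lemma~\ref{lem-half}(ii), so the gridded classes differ.

For the ungridded classes, let $\tau=654|123$. This is a box sum of single points, so
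$\tau\boxplus\pi_f\in\CC_w$. Suppose that its underlying permutation has a gridding
in $\CC_{w'}$, necessarily with all points above the horizontal axis. A decreasing
pair in quadrant~$1$, or an increasing pair in quadrant~$2$, is joined by arcs in
both directions, and so consists of consecutive pins by~\eqref{eq-back}. Hence there
is no $321$ to the right of the vertical axis and no $123$ to its left. That axis
therefore passes between the leftmost and rightmost points of $\tau$. So the points
of $\pi_f$ keep their quadrants, and $\pi_f\in\CC_{w'}$, a contradiction.
\end{proof}

\section{Classification below $\mu$}\label{sec-below}

\begin{prop}\label{prop-class}
If $\lgr(\CC_w)\le\mu$, then up to symmetry $w$ has the form~\eqref{eq-form}, with
$q=q_\ell$ for some $\ell\in\{0,1,2,\dots,\infty\}$.
\end{prop}

\begin{proof}
Since $\mu<3.3$, Proposition~\ref{prop-three} gives the form~\eqref{eq-form}. Suppose
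that $q\ne q_\infty$, and let $k\ge1$ be least with $q(k)\ne k+1$. If $q(k)\le k$,
then $q(k)=q(k-1)$ and $q=q_{k-1}$ by Lemma~\ref{lem-mh}.

Otherwise $q(k)\ge k+2$. Then $k\ge2$, and as $q$ is non-decreasing we have
$q(k+i)-q_\infty(k+i)\ge1-i$ for all $i\ge0$. Take $z=1/\mu<\frac13$. The ratio
$c_{j+1}/c_j$ is $z(1+z)^2/(2+z)$ for $j=2$ and $z^2$ for $j\ge3$, and both are less
than $\frac13$. Since $G_\infty(z)=1$, it follows that
\[
G(z)-1\ \ge\ \sum_{i\ge0}(1-i)\,c_{k+i}
\ \ge\ c_k\Bigl(1-\sum_{i\ge2}\frac{i-1}{3^i}\Bigr)=\frac34\,c_k>0.
\]
So $\rho<1/\mu$, and Proposition~\ref{prop-gr} gives $\gr(\CC_w)>\mu$, a
contradiction.
\end{proof}

\begin{thm}\label{thm-below-mu}
If the pin class $\CC_w$ has lower growth rate less than $\mu$, then $w$ is
eventually periodic and $\gr(\CC_w)=\nu_\ell$ for some $\ell\ge0$. There are
countably many such classes, and every $\nu_\ell$ occurs.
\end{thm}

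\begin{proof}
By Proposition~\ref{prop-class} and Lemma~\ref{lem-values}, we have $q=q_\ell$ for
some finite $\ell$, and $\gr(\CC_w)=\nu_\ell$. By Lemma~\ref{lem-mh}, the word $b$ is
eventually periodic, and hence so is $w$. There are only countably many such words.

Finally, let $b=(\sfl\sfr^\ell)^\infty$. For $k\le\ell$, its factors with $k$ letters
are the $k+1$ words containing at most one $\sfl$. It has period $\ell+1$, so its
recurrent complexity never exceeds $\ell+1$. Thus $q=q_\ell$, and
$w=\sfu b_1\sfu b_2\cdots$ gives growth rate $\nu_\ell$.
\end{proof}

\section{Concluding remarks}

Proposition~\ref{prop-class} and Lemma~\ref{lem-values} also identify the pin classes
at the threshold: $\gr(\CC_w)=\mu$ if and only if, up to symmetry, $w$ has the
form~\eqref{eq-form} with $q(k)=k+1$ for all $k$. This includes the non-recurrent
example $b=\mathsf{rl\,rrl\,rrrl}\cdots$ of \citet{bj}, whose recurrent factors are
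the words with at most one $\sfl$.

In three and four quadrants we needed only a bound on the lower growth rate, and we
have not reproved Jarvis's theorem that the growth rate exists there. The bound
$(3+\sqrt{13})/2\approx3.30278$ improves on the bound $3.28481$ used in the original
proof, although it is below the value $3.36132$ that Brignall and Jarvis report for
the smallest class in three quadrants.

\begin{thebibliography}{99}

\bibitem[Anisimov and Knuth(1979)]{ak}
A.~V. Anisimov and D.~E. Knuth.
Inhomogeneous sorting.
\emph{Internat. J. Comput. Inform. Sci.}, 8:255--260, 1979.

\bibitem[Arratia(1999)]{arratia}
R.~Arratia.
On the Stanley--Wilf conjecture for the number of permutations avoiding a given
pattern.
\emph{Electron. J. Combin.}, 6:N1, 1999.

\bibitem[Bevan, Brignall and Ru\v{s}kuc(2024)]{bbr}
D.~Bevan, R.~Brignall and N.~Ru\v{s}kuc.
On cycles in monotone grid classes of permutations.
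arXiv:2410.05834, 2024.

\bibitem[Brignall, Huczynska and Vatter(2008)]{bhv}
R.~Brignall, S.~Huczynska and V.~Vatter.
Decomposing simple permutations, with enumerative consequences.
\emph{Combinatorica}, 28:385--400, 2008.

\bibitem[Brignall and Jarvis(2026)]{bj}
R.~Brignall and B.~Jarvis.
Pin classes II: Small pin classes.
\emph{Discrete Math. Theor. Comput. Sci.}, 27(1):\#11, 2026. arXiv:2412.03525.

\bibitem[Brignall and Vatter(2026)]{bv}
R.~Brignall and V.~Vatter.
Uncountably many enumerations of well-quasi-ordered permutation classes.
\emph{Comb. Theory}, 6(1):\#16, 2026.

\bibitem[Cartier and Foata(1969)]{cf}
P.~Cartier and D.~Foata.
\emph{Probl\`emes combinatoires de commutation et r\'earrangements}.
Lecture Notes in Mathematics 85. Springer, 1969.

\bibitem[Jarvis(2024)]{jarvis}
B.~Jarvis.
Pin classes I: Growth rates.
arXiv:2412.04143, 2024.

\bibitem[Lothaire(2002)]{lothaire}
M.~Lothaire.
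\emph{Algebraic Combinatorics on Words}.
Cambridge University Press, 2002.

\bibitem[Morse and Hedlund(1938)]{mh}
M.~Morse and G.~A. Hedlund.
Symbolic dynamics.
\emph{Amer. J. Math.}, 60:815--866, 1938.

\bibitem[Vatter(2011)]{vatter}
V.~Vatter.
Small permutation classes.
\emph{Proc. Lond. Math. Soc. (3)}, 103:879--921, 2011.

\end{thebibliography}

\end{document}
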